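\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Irregular surfaces with very negative topological index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A surface of general type with globally generated cotangent bundle satisfies $K^2\ge 6\chi$, that is, $\tau\ge -2\chi$. We show that if $K^2<\frac{25}4\chi$, then the surface is a big divisor in a threefold of its Albanese variety. We deduce that for $q\ge 4$ one has $K^2\ge 6\chi+\frac14\chi^{1/2}$ when there is no fibration onto a curve of genus at least $2$, and $K^2\ge 6\chi+\frac14\chi^{2/3}$ when there is no irrational pencil. Both exponents are optimal.
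\end{abstract}

\section{Introduction.}

Let $S$ be a smooth complex projective surface of general type and let $V=H^0(S,\Omega^1_S)$. We are interested in the restrictions that the $1$-forms impose on the topological index
$$
\tau(S)=\tfrac13\,(K_S^2-2c_2(S))=K_S^2-8\chi(\mathcal O_S).
$$
Barja, Naranjo and Pirola \cite{BNP} proved that $\tau(S)\ge 0$ when four independent forms satisfy $\omega_1\wedge\omega_2+\omega_3\wedge\omega_4=0$ and generate $\Omega^1_S$ outside a finite set. Some condition on the base locus is needed, since there are Lagrangian surfaces of negative index \cite{BaPiSt}.

Here we assume that $V$ generates $\Omega^1_S$, but we assume no relation among the forms. Equivalently, the Albanese map $a:S\to A$ is an immersion. This covers all smooth surfaces of general type in Abelian varieties. The number
$$
s=K_S^2-c_2(S)=2\,(K_S^2-6\chi(\mathcal O_S))
$$
is then the second Chern class of a globally generated bundle. Hence $s\ge 0$, or $\tau(S)\ge-2\chi(\mathcal O_S)$.

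There is an obvious way to approach this bound. Take a smooth threefold $Y$ in an Abelian variety and cut it with a hypersurface of large degree; then $K_S^2/\chi(\mathcal O_S)$ tends to $6$. Our first result is a converse. We write $\psi_2:\Lambda^2V\to H^0(S,\omega_S)$ for the wedge map.

\begin{theorem}\label{structure}
Assume that $\Omega^1_S$ is globally generated and that $K_S^2<\frac{25}4\chi(\mathcal O_S)$, that is, $\tau(S)<-\frac74\chi(\mathcal O_S)$. Then there are an irreducible threefold $Y\subset A$ containing $a(S)$ and a decomposition $K_S=L+D_0$ with the following properties.
\begin{itemize}
\item[a)] At a general point, $S$ lies on a smooth branch of $Y$. The normal directions to $S$ in this branch saturate to the line bundle $L$ inside the normal bundle of $a$.
\item[b)] $L$ is big, $D_0$ is nef, and
$$
h^0(S,L)\ge\chi(\mathcal O_S)-2s>0,\qquad L\cdot D_0\le s,\qquad K_S\cdot D_0\le 2s .
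$$
\item[c)] Every element of $Ker(\psi_2)$, seen as a $2$-form on $A$, vanishes on $Y$.
\end{itemize}
\end{theorem}

One should think of $D_0$ as the restriction of the canonical class of $Y$, so that b) says that $S$ is much more positive than $K_Y$. The geometry of $Y$ then gives new inequalities. For $q(S)=3$ one has $Y=A$ and $s=0$. For larger irregularity a gap opens above the line $K^2=6\chi$.

\begin{theorem}\label{gap}
Assume that $\Omega^1_S$ is globally generated and that $q=q(S)\ge 4$.
\begin{itemize}
\item[a)] If $S$ has no fibration onto a curve of genus at least $q-2$, then
$$
K_S^2\ge 6\chi(\mathcal O_S)+\tfrac14\,\chi(\mathcal O_S)^{1/2}.
$$
\item[b)] If moreover $A$ contains no elliptic curve, then
$$
K_S^2\ge 6\chi(\mathcal O_S)+\tfrac14\,\chi(\mathcal O_S)^{2/3}.
$$
In particular this holds if $S$ has no irrational pencil.
\end{itemize}
Both exponents are optimal, and without the hypothesis in a) the difference $K_S^2-6\chi(\mathcal O_S)$ can stay bounded while $\chi(\mathcal O_S)$ tends to infinity.
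\end{theorem}

Thus the surfaces in a) with a given value of $K_S^2-c_2(S)$ have bounded invariants, and they form finitely many families. This fails for the surfaces in Abelian threefolds and for the fibred surfaces of \ref{exfibred}.

The closest earlier result that we know is in the recent preprint \cite{Sev}. It shows that $K_S^2>6\chi(\mathcal O_S)+2q-6$ for minimal surfaces with birational Albanese map, $q\ge4$ and no fibration onto a curve of genus at least $2$. That result allows ramification, which we do not. On the other hand its correction term is constant for fixed $q$, whereas ours grows with $\chi(\mathcal O_S)$ at the optimal rate. For general surfaces of maximal Albanese dimension the relevant line is $K^2=4\chi$ \cite{Par}. The surfaces on it and close to it are governed by double covers \cite{BPS,LZ}. Theorem \ref{structure} is a counterpart of these results for the line $K^2=6\chi$, with threefolds in place of double covers.

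The proof starts, as Reider's method does \cite{Reider}, from Bogomolov instability. A very negative index forces the normal bundle of $a$ to contain a very positive line bundle $L$. The main work is to integrate $L$ to a formal threefold along $S$. The obstruction theory for such extensions is classical \cite{Gr}, but it does not apply directly: $L$ need not be nef, and it need not be a subbundle. We therefore allow the threefold to degenerate along a divisor, in a way that is stable under the non-linear changes of coordinates. The obstructions then vanish by a theorem of Skoda type \cite{Sk}. The formal threefold is algebraic by the counting argument of \cite{Ha,BM,Bost}. A second count, applied to its Gauss map, gives Theorem \ref{gap}.

Our results do not describe all surfaces with $\tau<0$, and we do not expect the constant $\frac{25}4$ to be the best one. The line bundle $L$ exists as soon as $K_S^2<\frac{48}7\chi(\mathcal O_S)$, and this constant is sharp (see \ref{unstable} and \ref{exci}). We leave the following open.

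\medskip
\textbf{Question 1:} Does $L$ integrate to a threefold whenever $K_S^2<\frac{48}7\chi(\mathcal O_S)$?

\textbf{Question 2:} Does Theorem \ref{gap} hold, with some constant, for all minimal surfaces with birational Albanese map?
\medskip

Section 3 studies the normal bundle and proves the vanishing theorem. Section 4 constructs the formal threefold. Theorem \ref{structure} is proved in section 5 and the inequalities of Theorem \ref{gap} in section 6. Section 7 contains the examples which show that they are optimal.

\section{Notation}

All varieties are defined over $\mathbb C$. Except in the quoted results below, $S$ is a smooth projective surface of general type with $\Omega^1_S$ globally generated. We put $K=K_S$, $\chi=\chi(\mathcal O_S)\ge1$ and $q=\dim V\ge3$. The Albanese map $a$ is finite, so $S$ contains no rational curve and $K$ is ample. We identify $V^*$ with the Lie algebra of $A$.

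The normal bundle $N$ is defined by
$$
0\longrightarrow T_S\longrightarrow V^*\otimes\mathcal O_S\longrightarrow N\longrightarrow 0 .
$$
It is globally generated of rank $q-2$, with $c_1(N)=K$ and $c_2(N)=s$. The integer $s$ is even, and
$$
K^2<\tfrac{48}7\chi\iff K^2>4s,\qquad\qquad K^2<\tfrac{25}4\chi\iff \chi>2s .
$$
If $q=3$, Theorem \ref{structure} holds with $Y=A$ and $L=K$. Indeed $s=0$ and $p_g\ge\chi$, and $\psi_2$ is injective because $S$ is an ample divisor, up to an \'etale cover, in an Abelian threefold. From now on we assume $q\ge4$.

For a divisor $\Delta$ on $S$ we put $h^0_a(\Delta)=\min\{h^0(\Delta+\alpha):\alpha\in Pic^0(S)\}$. The minimum is attained on a dense open set.

Besides the Hodge index theorem and the Kawamata--Viehweg vanishing theorem, we use the following results.

\begin{itemize}
\item[(B1)] A torsion-free sheaf $G$ of rank $r$ on a smooth projective surface which is slope semistable for an ample divisor satisfies $2r\,ch_2(G)\le c_1(G)^2$ (\cite{Bog}, \cite[3.4.1]{HL}).
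\item[(B2)] A big line bundle on a smooth projective surface has no non-zero map to the cotangent bundle \cite{Bog}.
\item[(CS)] Let $\Delta$ be a nef divisor on a smooth projective surface of maximal Albanese dimension, with $K-\Delta$ pseudo-effective. Then $\Delta^2\ge4\,h^0_a(\Delta)$ (\cite[Main Theorem]{Barja}).
\item[(G)] Let $Y$ be a subvariety of an Abelian variety and let $B$ be the identity component of its stabilizer. The image of the Gauss map of $Y$ has dimension $\dim Y-\dim B$ (\cite[\S4]{GH}).
\end{itemize}

\section{On the normal bundle of the Albanese map}

\begin{proposition}\label{unstable}
Assume $K^2>4s$. Then $N$ contains a saturated line bundle $L$ such that $L$ is big, $D_0:=K-L$ is effective and nef, and $K\cdot D_0\le2s<\frac12K^2$.
\end{proposition}

\begin{proof}
Let $G_1,\dots,G_l$ be the graded pieces of the Harder--Narasimhan filtration of $N$ with respect to $K$. Call $r_i$ their ranks and $\mu_1>\dots>\mu_l$ their slopes. Since $N$ is globally generated we have $\mu_l\ge0$, and $\sum r_i\mu_i=K^2$. By (B1) and the Hodge index theorem,
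$$
K^2-2s=2\,ch_2(N)\le\sum_i\frac{c_1(G_i)^2}{r_i}\le\sum_i\frac{r_i\mu_i^2}{K^2}\le\mu_1 .
$$
So $\mu_1>K^2/2$. As $r_1\mu_1\le K^2$, we get $r_1=1$. Then $L=G_1$ is a saturated subsheaf of rank $1$, hence a line bundle, and $K\cdot D_0=K^2-\mu_1\le2s$.

Outside a finite set $N/L$ is a globally generated bundle with determinant $D_0$. Hence $|D_0|$ is non-empty and has no fixed component. Finally $L\cdot K>0$ and $L^2=K^2-2K\cdot D_0+D_0^2>0$, so $L$ is big.
\end{proof}

This already gives a weak form of the inequality of \cite{BNP} which is valid for relations of any rank.

\begin{corollary}
Assume that the general tangent plane to $S$ lies in no $3$-dimensional subspace of $V^*$ on which all the elements of $Ker(\psi_2)$ vanish. Then $K^2\ge\frac{48}7\chi$.
\end{corollary}

\begin{proof}
Otherwise let $L$ be as in \ref{unstable}. An element $\omega$ of $Ker(\psi_2)$ vanishes on $T_S$, so contraction with $\omega$ defines a map $L\to\Omega^1_S$. This map is zero by (B2). Hence $\omega$ vanishes on the preimage of $L$ in $V^*\otimes\mathcal O_S$, which has rank $3$.
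\end{proof}

The map $L\to N$ vanishes on a finite scheme. We resolve it by a sequence of point blow-ups $\varepsilon:\tilde S\to S$, blowing up only zeros of the successive saturations of $L$. We omit $\varepsilon^*$ for divisors. Let $E_i$ be the total transforms of the exceptional curves. The ramification divisor of $\varepsilon$ is $R=\sum E_i$, and on $\tilde S$ there is an exact sequence of vector bundles
$$
0\longrightarrow L_1\longrightarrow\varepsilon^*N\longrightarrow Q\longrightarrow0,\qquad L_1=L+\sum m_iE_i,\quad m_i\ge1 .
$$
The bundle $Q$ is globally generated. So is its determinant
$$
D:=\det Q=K-L_1=D_0-\sum m_iE_i .
$$
Since $s=L_1\cdot D+c_2(Q)$ and $c_2(Q)\ge0$, we have
\begin{equation}\label{LD}
L\cdot D_0\le L\cdot D_0+\sum m_i^2=L_1\cdot D\le s .
\end{equation}

\medskip
\noindent\textbf{Hypothesis:} Until the end of section 5 we assume $\chi>2s$. Then $K^2\ge6\chi>12s$, so the above applies.

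\begin{lemma}\label{moving}
There are effective divisors $P$ and $Z_0$ on $S$ with $L-3D_0\sim P+Z_0$, such that $P$ is nef and
$$
h^0(P)\ge\chi-2s,\qquad P^2\ge4(\chi-2s).
$$
\end{lemma}

\begin{proof}
Put $\Delta=L-3D_0=K-4D_0$. By \ref{unstable} both $\Delta\cdot K$ and $\Delta^2$ are at least $K^2-8s>0$, so $\Delta$ is big. Hence (CS) applies to $4D_0$ and gives $h^0_a(4D_0)\le4D_0^2$. By Riemann--Roch, Serre duality and \eqref{LD},
$$
h^0_a(\Delta)\ge\chi-2D_0\cdot(L-3D_0)-4D_0^2\ge\chi-2L\cdot D_0\ge\chi-2s>0 .
$$
Let $\mathcal U\subset Pic^0(S)$ be the open set where $h^0(\Delta+\alpha)$ is minimal. Let $Z_0$ be the largest effective divisor contained in every member of every $|\Delta+\alpha|$ with $\alpha\in\mathcal U$, and put $P=\Delta-Z_0$. Then $h^0_a(P)=h^0_a(\Delta)$. In particular $h^0(P)\ge\chi-2s$, and we may take $P$ effective.

No curve lies in all the members of all the systems $|P+\alpha|$, so $P$ is nef. Since $K-P\sim4D_0+Z_0$ is effective, (CS) gives $P^2\ge4h^0_a(P)$.
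\end{proof}

On $\tilde S$ we define
$$
Z=Z_0+4\sum m_iE_i,\qquad M=L_1-Z\sim P+3D .
$$
We regard $M=L_1(-Z)$ as a subsheaf of $L_1$. By \eqref{LD} and \ref{moving}, $M$ is nef and linearly equivalent to an effective divisor, and
\begin{equation}\label{numM}
Z\ge2R,\qquad M^2\ge4(\chi-2s)>0,\qquad D\cdot M\le D\cdot L_1\le s .
\end{equation}
The divisor $Z$ is the locus along which our threefold may degenerate. The inequality $Z\ge 2R$ will be used to change coordinates. The summand $3D$ in $M$ is what gives the following vanishing.

\begin{proposition}\label{vanishing}
For every $k\ge2$ we have $H^1(\tilde S,\,Q(-Z)\otimes M^{-k})=0$.
\end{proposition}

\begin{proof}
Since $L_1=K-D$, we have $Z+kM=L_1+(k-1)M\sim2D+H$, where
$$
H=K+P+(k-2)M
$$
is nef and big. So we must show that $H^1(Q(-2D-H))=0$. If $Q$ has rank $1$, this group is $H^1(-D-H)$, which vanishes.

If $Q$ has rank $r\ge2$, then $r-2$ general sections are independent everywhere. They give an exact sequence
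$$
0\longrightarrow\mathcal O_{\tilde S}^{\,r-2}\longrightarrow Q\longrightarrow Q_2\longrightarrow0,
$$
with $Q_2$ a globally generated bundle of rank $2$ and determinant $D$. As $H^1(-2D-H)=0$, it is enough to treat $Q_2$. Using $Q_2^*=Q_2(-D)$, the dual of $H^1(Q_2(-2D-H))$ is
$$
H^1\big(\tilde S,\,Q_2(K_{\tilde S}+D+H)\big)=H^1\big(\mathbb P(Q_2),\,K_{\mathbb P(Q_2)}+3\xi+H\big),
$$
where $\xi$ is the tautological class. The divisor $3\xi+H$ is nef, and its cube is at least $9H^2>0$. So the last group vanishes.
\end{proof}

\section{A formal threefold along the surface}

In this section we use the analytic topology on $\tilde S$. By GAGA, \ref{vanishing} remains valid. Put $b=a\circ\varepsilon$ and $T=\varepsilon^*T_S$, and let $F$ be the preimage of $L_1$ in the trivial bundle. Thus we have subbundles
$$
T\subset F\subset V^*\otimes\mathcal O_{\tilde S},\qquad F/T=L_1,\qquad (V^*\otimes\mathcal O_{\tilde S})/F=Q .
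$$

A \textit{chart} consists of the following data:
\begin{itemize}
\item a small connected open set $U\subset\tilde S$, on which we lift $b$ to a map $U\to V^*$;
\item an equation $h$ of $Z$ on $U$;
\item linear forms $x_1,x_2,z$ on $V^*$ such that, at every point of $U$, $(x_1,x_2)$ is a basis of $T^*$ and $(x_1,x_2,z)$ is a basis of $F^*$.
\end{itemize}
The charts cover $\tilde S$. The subspace $W=\{x_1=x_2=z=0\}$ of $V^*$ maps isomorphically onto every fibre of $Q_{|U}$.

The functions $x_i\circ b$ are local coordinates outside $R$. Let $\partial_1,\partial_2$ be the corresponding meromorphic vector fields on $U$. The vectors $\partial_1b,\partial_2b$ are holomorphic and form the basis of $T$ dual to $(x_1,x_2)$.

\begin{lemma}\label{poles}
In a chart, the vector fields $h\partial_i$ and the functions $\partial_ih$ are holomorphic. For every holomorphic function $f$ and every multi-index $\nu$, the function $h^{|\nu|}\partial^\nu f$ is holomorphic.
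\end{lemma}

\begin{proof}
Let $\rho$ be a local equation of $R$. It is the Jacobian of $(x_1,x_2)\circ b$ up to a unit, so $\rho\partial_i$ is holomorphic by Cramer's rule. By \eqref{numM} we can write $h=\rho^2g$. Then $h\partial_i$ is holomorphic, and so is
$$
\partial_ih=2g\cdot\rho\partial_i\rho+\rho\cdot\rho\partial_ig .
$$
The last statement follows by induction from the identity
$$
h^{m+1}\partial_i\partial^\nu f=h\partial_i\big(h^m\partial^\nu f\big)-m(\partial_ih)\,h^m\partial^\nu f,\qquad m=|\nu| .\qedhere
$$
\end{proof}

We consider maps to $A$ from the formal space $(U,\mathcal O_U[[t]])$, or from its truncation modulo $t^{k+1}$. A \textit{reparametrization} is an automorphism of this space which is the identity on $U=\{t=0\}$.

\begin{definition}
A map is \textit{admissible} if it has the form
$$
\varphi=b+h\,\xi,\qquad\xi=\sum_{j\ge1}\xi_j\,t^j,\quad\xi_j\in V^*\otimes\mathcal O(U),
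$$
where $\xi_1$ is a section of $F$ whose image in $L_1$ vanishes nowhere. This notion does not depend on the chart. An admissible map is \textit{normal} in a given chart if $x_1(\xi)=x_2(\xi)=0$ and $z(\xi)=t$.
\end{definition}

For a normal map, $\xi_1$ is the unique section of $F$ with $x_1=x_2=0$ and $z=1$. The other coefficients $\xi_2,\xi_3,\dots$ are arbitrary sections of $W\otimes\mathcal O_U$. The next lemma is the point of the definition: admissible maps can be normalized without introducing poles.

\begin{lemma}\label{normal}
Fix a chart and an order $1\le k\le\infty$. Every admissible map of order $k$ is obtained from a unique normal map by a unique reparametrization.
\end{lemma}

\begin{proof}
Let $\varphi=b+h\xi$ be admissible and put $\xi_x=(x_1(\xi),x_2(\xi))$. For $f\in\mathcal O_U$ define
$$
f^\sharp=\sum_\nu\frac{\xi_x^{\,\nu}}{\nu!}\,h^{|\nu|}\partial^\nu f .
$$
By \ref{poles} this lies in $\mathcal O_U[[t]]$. Outside $Z$ it is the Taylor expansion of $f$ at the point with coordinates $x(\varphi)$. So $f\mapsto f^\sharp$ is a ring homomorphism.

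If $\partial_1f$ and $\partial_2f$ are holomorphic, then \ref{poles} applied to them shows that $f^\sharp-f\in h\,t\,\mathcal O_U[[t]]$. This applies to $h$ and to the components of $b$. Therefore $h^\sharp=h\,(1+O(t))$, and we can write
$$
\varphi=b^\sharp+h^\sharp\eta,\qquad\eta\in t\,V^*\otimes\mathcal O_U[[t]] .
$$
We have $x_i(b^\sharp)=x_i(\varphi)$, so $x_i(\eta)=0$. The first coefficient of $\eta$ is
$$
\eta_1=\xi_1-x_1(\xi_1)\,\partial_1b-x_2(\xi_1)\,\partial_2b .
$$
It is a section of $F$, killed by $x_1$ and $x_2$, and it generates $L_1$. Hence $z(\eta_1)$ is a unit.

Consequently $f\mapsto f^\sharp$, $t\mapsto z(\eta)$ defines an automorphism $g$ of $\mathcal O_U[[t]]$ which is the identity modulo $t$. The map $b+h\,g^{-1}(\eta)$ is normal, and $g$ carries it to $\varphi$.

For the uniqueness, note that all normal maps have the same components $x_1\circ b$, $x_2\circ b$ and $z\circ b+ht$. Outside $Z$ these are formal coordinates. So a reparametrization carrying a normal map to a normal map is the identity on $U\setminus Z$, hence on $U$.
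\end{proof}

Call two admissible maps equivalent if they differ by a reparametrization. By \ref{normal}, the equivalence classes of order $k$ form a sheaf of sets $\mathcal T_k$ on $\tilde S$. In a chart it is identified with $(W\otimes\mathcal O_U)^{k-1}$. In particular $\mathcal T_1$ has a unique section.

\begin{lemma}\label{torsor}
For $k\ge2$, the preimage in $\mathcal T_k$ of a global section of $\mathcal T_{k-1}$ is a torsor under $Q(-Z)\otimes M^{-k}$.
\end{lemma}

\begin{proof}
Local lifts exist: take the normal form with $\xi_k=0$. Two lifts can be represented by admissible maps $\varphi=b+h\xi$ and $\varphi'=\varphi+h\,v\,t^k$, with $v\in V^*\otimes\mathcal O(U)$. The class of $h\xi_1$ modulo $T$ generates $M=L_1(-Z)$. So we can form the section
\begin{equation}\label{diff}
(hv\bmod F)\otimes(h\xi_1\bmod T)^{-k}
\end{equation}
of $Q(-Z)\otimes M^{-k}$.

A reparametrization with $t\mapsto ut+O(t^2)$ multiplies $h\xi_1\bmod T$ by $u$, and it multiplies $hv$ by $u^k$. So \eqref{diff} is unchanged when we apply it to both maps.

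Next, suppose that $v$ lies in $F$, say $v=c_1\partial_1b+c_2\partial_2b+c\,\xi_1$. The vector field $\vartheta=h(c_1\partial_1+c_2\partial_2)$ is holomorphic by \ref{poles}. The reparametrization $f\mapsto f+t^k\vartheta f$, $t\mapsto t+ct^k$ carries $\varphi$ to $\varphi'$ modulo $t^{k+1}$. Thus the class of $\varphi'$ depends only on $v$ modulo $F$.

Finally, we may assume that $\varphi$ is normal in a given chart and that $v\in W\otimes\mathcal O(U)$. Then $\varphi'$ is normal too, and by \ref{normal} distinct $v$ give distinct classes. Hence \eqref{diff} is the difference of the two normal forms, it does not depend on the chart, and it defines a simply transitive action.
\end{proof}

\begin{theorem}\label{formal}
There are a formal analytic space $\hat Y=(\tilde S,\hat{\mathcal O})$ and a map $\varphi:\hat Y\to A$ which is locally admissible of infinite order. The ideal $\mathfrak m$ of $\tilde S$ in $\hat Y$ satisfies $\mathfrak m^k/\mathfrak m^{k+1}\cong M^{-k}$. At the points outside $Z$, the map $\varphi$ is an immersion with tangent space $F$.
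\end{theorem}

\begin{proof}
By \ref{torsor} and \ref{vanishing}, the section of $\mathcal T_1$ lifts successively to every $\mathcal T_k$. So in each chart we obtain a normal map of infinite order, and these maps differ on the overlaps by reparametrizations. By the uniqueness in \ref{normal} the reparametrizations satisfy the cocycle condition. They therefore glue the sheaves $\mathcal O_U[[t]]$ and the maps.

The local generator $t$ of $\mathfrak m/\mathfrak m^2$ transforms as the dual of the generator $h\xi_1$ of $M$. The last assertion is clear from the form of $\varphi$.
\end{proof}

If $\mathcal L$ is a line bundle on $\hat Y$ with restriction $\mathcal L_0$ to $\tilde S$, the $\mathfrak m$-adic filtration gives
\begin{equation}\label{count}
h^0(\hat Y,\mathcal L)\le\sum_{k\ge0}h^0(\tilde S,\mathcal L_0-kM).
\end{equation}
Since $M$ is effective, each term is at most $h^0(\tilde S,\mathcal L_0)$.

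\section{Surfaces with $K^2<\frac{25}4\chi$}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\Theta$ be a very ample divisor on $A$. Consider the kernel of
$$
\bigoplus_mH^0(A,m\Theta)\longrightarrow\bigoplus_mH^0(\hat Y,\varphi^*(m\Theta)).
$$
It is a homogeneous prime ideal, because the product of two non-zero sections on $\hat Y$ has a non-zero leading term. It defines an irreducible variety $Y\subset A$. The map $\varphi$ factors through $Y$, and in particular $a(S)\subset Y$.

We apply \eqref{count} to $\varphi^*(m\Theta)$. Each term is $O(m^2)$. Intersecting with the nef divisor $M$, for which $M^2>0$, we see that only $O(m)$ terms are non-zero. So the Hilbert function of $Y$ is $O(m^3)$, and $\dim Y\le3$.

At a point $p\notin Z$ the map $\varphi$ is an immersion of a smooth formal germ of dimension $3$. Hence $\dim Y=3$, and this germ is a smooth branch of $Y$ containing the germ of $S$. Its tangent space is $F_p$. This proves a).

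Part b) follows from \ref{unstable}, \eqref{LD} and \ref{moving}, since $L\sim P+Z_0+3D_0$.

To prove c), let $\omega\in Ker(\psi_2)$. In a chart write
$$
\varphi^*\omega=\sum_{k\ge0}t^k\beta_k+\sum_{k\ge1}t^{k-1}dt\wedge\gamma_k,
$$
where the $\beta_k$ are $2$-forms and the $\gamma_k$ are $1$-forms on $U$. We have $\beta_0=b^*\omega=0$. As $\varphi^*\omega$ is closed, $k\beta_k=d\gamma_k$ for $k\ge1$.

Suppose $\varphi^*\omega\ne0$, and let $k$ be minimal such that $\gamma_k\ne0$ in some chart. A reparametrization with $t\mapsto ut+O(t^2)$ multiplies this leading coefficient by $u^k$. So the forms $\gamma_k$ glue to a non-zero map $M^k\to\Omega^1_{\tilde S}$. Since $M$ is big, this contradicts (B2). Therefore $\omega$ vanishes on a branch of $Y$, and hence on $Y$.
\end{proof}

\section{Bounding $K^2-c_2$ by means of the Gauss map}

Let $\kappa$ be the dimension of the image of the Gauss map of the threefold $Y$.

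\begin{proposition}\label{gauss}
Assume $\chi>2s$.
\begin{itemize}
\item[a)] If $\kappa\ge2$, then $s^2\ge4(\chi-2s)$.
\item[b)] If $\kappa=3$, then $3s^3\ge16(\chi-2s)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We first check that the Gauss map is regular on the whole of $\hat Y$. In a chart, with $\varphi=b+h\xi$, consider the vectors
$$
\partial_i\varphi=\partial_ib+(\partial_ih)\,\xi+h\partial_i\xi\quad(i=1,2),\qquad h^{-1}\partial_t\varphi=\partial_t\xi .
$$
By \ref{poles} they lie in $V^*\otimes\mathcal O_U[[t]]$. For $t=0$ they are $\partial_1b$, $\partial_2b$ and $\xi_1$, which form a basis of $F$. So they span a subbundle $\hat F$ of rank $3$ of $V^*\otimes\hat{\mathcal O}$. Outside $Z$ it is the tangent bundle of $\hat Y$, so it does not depend on the chart. The line bundle $\mathcal G=\det\hat F^*$ restricts on $\tilde S$ to $\det Q=D$.

A form of degree $m$ in the Pl\"ucker coordinates gives a section of $\mathcal G^m$. If this section is zero, the form vanishes on the tangent spaces along a branch of $Y$. As $Y$ is irreducible, it then vanishes on the whole Gauss image. The Hilbert function of a projective variety of dimension $\kappa$ is at least $\binom{m+\kappa}\kappa$. Hence \eqref{count} gives
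$$
\binom{m+\kappa}{\kappa}\le\sum_{k\ge0}h^0(\tilde S,mD-kM).
$$

Assume $\kappa\ge2$. Then $D$ is not numerically trivial, since otherwise the sum is at most $1$. By the Hodge index theorem $\delta:=D\cdot M>0$. Intersecting with the nef divisor $D$, we see that the terms with $k>mD^2/\delta$ vanish. Each of the others is at most $h^0(mD)=\frac12D^2m^2+O(m)$. Therefore
\begin{equation}\label{asym}
\binom{m+\kappa}{\kappa}\le\Big(\frac{D^2}{\delta}\,m+1\Big)\Big(\frac{D^2}2\,m^2+O(m)\Big).
\end{equation}
If $D^2=0$ the right hand side is $O(m)$, which is impossible. So $D^2\ge1$. By \eqref{numM} and the Hodge index theorem,
$$
s^2\ge\delta^2\ge D^2M^2\ge4(\chi-2s).
$$

If $\kappa=3$, we compare the coefficients of $m^3$ in \eqref{asym} and find $\delta\le3(D^2)^2$. Since $D^2\le\delta^2/M^2$, this gives $(M^2)^2\le3\delta^3$. We conclude by \eqref{numM}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{gap}]
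We must show that $s\ge\frac12\chi^{1/2}$ in case a) and $s\ge\frac12\chi^{2/3}$ in case b). Suppose that one of these fails. Then $\chi>2s$, and the threefold $Y$ exists. Let $B$ be the identity component of its stabilizer. By (G) we have $\kappa=3-\dim B$.

The surface $a(S)$ generates $A$ and $q\ge4$, so $\dim B\le2$. If $\dim B=2$, then $Y/B$ is a curve which generates $A/B$. Its geometric genus is therefore at least $q-2$. The map $S\to Y/B$ is not constant, again because $a(S)$ generates $A$. Its Stein factorization is a fibration excluded by the hypothesis. Hence $\kappa\ge2$, and in case b) we have $\kappa=3$.

By \ref{gauss} a) the even integer $s$ is positive, so $s\ge2$.

In case a) we get $\chi>4s^2\ge8s$. Then \ref{gauss} a) gives $s^2>3\chi$, a contradiction.

In case b) we get $\chi^{2/3}>2s\ge4$. Hence $\chi^{1/3}>2$ and $\chi>4s$. Then \ref{gauss} b) gives $3s^3>4\chi^2$, which contradicts $8s^3<\chi^2$.

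Finally, if $A$ contains an elliptic curve then it has an elliptic quotient, and $S$ has an irrational pencil. So a surface without irrational pencils satisfies the hypotheses of b).
\end{proof}

\section{Examples}

Let $Y$ be a smooth threefold in an Abelian fourfold and let $S$ be a smooth ample divisor in $Y$. The normal bundle of $S$ in the fourfold is an extension of $K_{Y|S}$ by $\mathcal O_S(S)$. So, computing on $Y$,
$$
K_S^2=(K_Y+S)^2\cdot S,\qquad s=K_Y\cdot S^2 .
$$
In the first three examples $q(Y)=4$, and $Alb(S)=Alb(Y)$ by the Lefschetz theorem. The three of them correspond to $\kappa=3,2,1$, and they complete the proof of Theorem \ref{gap}.

\begin{example}
Let $(A,\Theta)$ be a very general principally polarized Abelian fourfold. Then $A$ is simple and $Y=\Theta$ is smooth. A general $S\in|\mathcal O_Y(m\Theta)|$, $m\ge3$, has no irrational pencil, and
$$
K_S^2=24\,m(m+1)^2,\qquad s=24\,m^2 .
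$$
So $\chi\sim4m^3$ and $K_S^2-6\chi=12m^2$. The exponent $2/3$ is optimal.
\end{example}

\begin{example}
Let $\Sigma$ be a smooth theta divisor in an Abelian threefold and let $E$ be an elliptic curve. On $Y=\Sigma\times E$ let $\Theta=K_Y$ be the pull-back of $K_\Sigma$ and let $\Phi=\Sigma\times\{pt\}$. A general $S\in|m\Theta+3\Phi|$, $m\ge3$, has
$$
K_S^2=18(m+1)^2+36\,m(m+1),\qquad s=36\,m .
$$
By the Lefschetz and K\"unneth theorems $\psi_2$ is injective. Hence $S$ has no fibration onto a curve of genus at least $2$. Here $\chi\sim9m^2$ and $K_S^2-6\chi=18m$, so the exponent $1/2$ is optimal.
\end{example}

\begin{example}\label{exfibred}
Let $Y=C\times B$, where $C$ is a curve of genus $2$ and $B$ is an Abelian surface with a very ample divisor $H$. Put $\Phi=\{pt\}\times B$ and let $n$ be the self-intersection of $H$ on $B$. A general $S\in|m\Phi+H|$, $m\ge5$, is fibred over $C$, and
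$$
K_S^2=(3m+4)\,n,\qquad s=2n .
$$
Thus $K_S^2-6\chi=n$ is constant while $\chi$ tends to infinity.
\end{example}

\begin{example}\label{exci}
Let $S$ be a smooth complete intersection of two members of a very ample system $|H|$ on an Abelian fourfold. Then $K_S^2=4H^4$ and $s=H^4$, so $K_S^2=\frac{48}7\chi$. The normal bundle is $\mathcal O_S(H)^{\oplus2}$, and it contains no line bundle $L$ with $L\cdot K_S>\frac12K_S^2$. So the hypothesis of \ref{unstable} cannot be weakened. In these examples $S$ lies on a pencil of threefolds, none of which is distinguished.
\end{example}

\begin{thebibliography}{99}

\bibitem{Barja}
Barja, M.A.
{\it Generalized Clifford--Severi inequality and the volume of irregular varieties}.
Duke Math. J. {\bf 164} (2015), 541--568.

\bibitem{BNP}
Barja, M.A.; Naranjo, J.C.; Pirola, G.P.
{\it On the topological index of irregular surfaces}.
J. Algebraic Geom. {\bf 16} (2007), 435--458.

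\bibitem{BPS}
Barja, M.A.; Pardini, R.; Stoppino, L.
{\it Surfaces on the Severi line}.
J. Math. Pures Appl. {\bf 105} (2016), 734--743.

\bibitem{BaPiSt}
Bastianelli, F.; Pirola, G.P.; Stoppino, L.
{\it Galois closure and Lagrangian varieties}.
Adv. Math. {\bf 225} (2010), 3463--3501.

\bibitem{Bog}
Bogomolov, F.A.
{\it Holomorphic tensors and vector bundles on projective varieties}.
Math. USSR Izv. {\bf 13} (1979), 499--555.

\bibitem{BM}
Bogomolov, F.; McQuillan, M.
{\it Rational curves on foliated varieties}.
Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.

\bibitem{Bost}
Bost, J.-B.
{\it Algebraic leaves of algebraic foliations over number fields}.
Publ. Math. IH\'ES {\bf 93} (2001), 161--221.

\bibitem{Gr}
Griffiths, P.
{\it The extension problem in complex analysis II: embeddings with positive normal bundle}.
Amer. J. Math. {\bf 88} (1966), 366--446.

\bibitem{GH}
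Griffiths, P.; Harris, J.
{\it Algebraic geometry and local differential geometry}.
Ann. Sci. ENS {\bf 12} (1979), 355--452.

\bibitem{Ha}
Hartshorne, R.
{\it Cohomological dimension of algebraic varieties}.
Ann. of Math. {\bf 88} (1968), 403--450.

\bibitem{HL}
Huybrechts, D.; Lehn, M.
{\it The Geometry of Moduli Spaces of Sheaves}.
Second edition, Cambridge University Press, 2010.

\bibitem{LZ}
Lu, X.; Zuo, K.
{\it On Severi type inequalities for irregular surfaces}.
Int. Math. Res. Not. (2019), 231--248.

\bibitem{Par}
Pardini, R.
{\it The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}.
Invent. Math. {\bf 159} (2005), 669--672.

\bibitem{Reider}
Reider, I.
{\it Vector bundles of rank 2 and linear systems on algebraic surfaces}.
Ann. of Math. {\bf 127} (1988), 309--316.

\bibitem{Sev}
{\it A Severi type inequality for surfaces with birational Albanese morphism}.
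Preprint, arXiv:2612.21410 (2026).

\bibitem{Sk}
Skoda, H.
{\it Morphismes surjectifs de fibr\'es vectoriels semi-positifs}.
Ann. Sci. ENS {\bf 11} (1978), 577--611.

\end{thebibliography}

\end{document}
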